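\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\core}{\mathcal P_{t\text{-core}}}
\newcommand{\half}{\tfrac12}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\title[The $n$-Point Function of $t$-Core Partitions]
{The $n$-Point Function of $t$-Core Partitions and a Single Theta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short elementary proof of Yang's closed formula for the $n$-point function of $t$-core partitions. We write the formula as a sum of $t\times t$ determinants built from one theta function. Expanding their rows into Laurent series produces the sum over $t$-cores directly. No determinant has to be evaluated, and neither the topological vertex nor a Macdonald identity is used. As applications, we obtain a formula without determinants and show that the correlation functions are quasimodular for $\Gamma_0(t)$.
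\end{abstract}

\maketitle

\section{Introduction}

Let $t\geq2$ be an integer. A partition $\nu=(\nu_1\geq\nu_2\geq\cdots)$ is a $t$-core when $t$ divides none of its hook lengths. These partitions come from the modular representation theory of symmetric groups, and they are closely tied to theta functions (see \cite{GKS,Han,JK}).

Bloch and Okounkov \cite{BO} expressed the $n$-point function of all partitions through theta functions and proved that its coefficients are quasimodular. Zagier \cite{Zag} later found an elementary approach to their results. Recently Yang \cite{Yang} treated the analogue for the set $\core$ of $t$-cores,
\begin{equation}\label{eqn:def F}
F_t(Q;s_1,\dots,s_n)
=\frac{\sum_{\nu\in\core}Q^{|\nu|}\prod_{j=1}^nT_\nu(s_j)}{\sum_{\nu\in\core}Q^{|\nu|}},
\qquad
T_\nu(s)=\sum_{i\geq1}s^{\nu_i-i+\frac12},
\end{equation}
where $0<|Q|<1$ and $|s_j|>1$. To state his formula, let $\xi$ be a primitive $t$-th root of unity, and let $\vartheta$ and $\Theta_3$ be the theta functions of subsection \ref{sec:theta}. Put
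\[
[n]=\{1,\dots,n\},\qquad s_I=\prod_{j\in I}s_j,\qquad
\Delta=\prod_{j=1}^n\big(s_j^{t/2}-s_j^{-t/2}\big).
\]

\begin{thm}[{\cite[Theorem 1.2]{Yang}}]\label{thm:main}
For all $t\geq 2$ and $n\geq1$, and with $Q_2$ a free parameter, we have
\begin{equation}\label{eqn:main}
\begin{split}
F_t(Q;s_1,\dots,s_n)
={}&\frac1{\Delta\,\Theta_3(-Q_2s_{[n]}^{-1})}
\sum_{k=1}^n\frac1{\Theta_3(-Q_2)^{k-1}}
\sum_{\{\pi_1,\dots,\pi_k\}\vdash[n]}\ \sum_{l_1,\dots,l_k=1}^t\\
&\prod_{m=1}^k\frac{\prod_{a=1}^t\vartheta(s_{\pi_m}\xi^{a-l_m})}
{\prod_{a\in[t]\setminus\{l_m\}}\vartheta(\xi^{a-l_m})}
\cdot\det\bigg(\frac{\Theta_3(-Q_2s_{\pi_i}^{-1}\xi^{l_i-l_j})}
{\vartheta(s_{\pi_i}\xi^{l_j-l_i})}\bigg)_{i,j=1}^k
\end{split}
\end{equation}
whenever the denominators are nonzero. Here $\{\pi_1,\dots,\pi_k\}$ ranges over the set partitions of $[n]$ with $k$ blocks.
\end{thm}

Yang's proof is the only one we know of in the literature. It realizes $F_t$ as a limit of a function defined by the topological vertex, writes that function as a trace on the fermionic Fock space, and applies a Wick theorem. It then evaluates $n$ successive contour integrals by an induction on set partitions.

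Our proof starts from the right hand side of \eqref{eqn:main}. Up to a common factor, its nonzero terms are $t\times t$ determinants indexed by the maps $[n]\to[t]$, and all their entries are values of one theta function $L$. The Laurent coefficients of $L$ are Gaussian on each residue class modulo $t$. When the rows are expanded, only exponents lying in $t$ different classes survive, and such a choice of exponents is a $t$-core together with an integer charge. This gives \eqref{eqn:main} up to a constant that does not depend on $n$, and the case $n=0$ fixes the constant. The only inputs are the abacus description of $t$-cores and the quasi-periodicity of $\vartheta$ and $\Theta_3$.

The same determinants give two further results. For a map $f\colon[n]\to[t]$, let $y^f=(y^f_1,\dots,y^f_t)$ with $y_a^f=s_{f^{-1}(a)}$, where $s_\emptyset=1$.

\begin{cor}\label{cor:product}
We have
\begin{equation}\label{eqn:product}
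F_t(Q;s_1,\dots,s_n)=\frac1\Delta\sum_{f\colon[n]\to[t]}\ \prod_{1\leq a<b\leq t}
\frac{\vartheta(\xi^{b-a}y_a^f/y_b^f)}{\vartheta(\xi^{b-a})}.
\end{equation}
\end{cor}

\begin{prop}\label{prop:quasi}
Let $s_j=e^{z_j}$. The coefficient of $z_1^{k_1}\cdots z_n^{k_n}$ in $\Delta F_t$ is a quasimodular form of pure weight $\sum_jk_j$ for $\Gamma_0(t)$. Hence the coefficient of $z_1^{l_1-1}\cdots z_n^{l_n-1}$ in $F_t$ is quasimodular of weight at most $\sum_jl_j$ for $\Gamma_0(t)$.
\end{prop}

The second statement, for the smaller group $\Gamma_1(t)$, is \cite[Proposition 1.3]{Yang}.

Several of the ideas we use are classical. The abacus is described in \cite[Section 2.7]{JK}. The encoding of $t$-cores by integer vectors, with its quadratic size formula, is that of Garvan, Kim and Stanton \cite{GKS}. Han \cite{Han} used a centered version of it together with the Macdonald identities \cite{Mac72}. Summing over the charge to produce the factor $\Theta_3$ is a standard device, which also appears in \cite{Yang}. The function $L$ is the basis function of elliptic Lagrange interpolation at the roots of unity. Determinants of such theta functions go back to Frobenius \cite{Fro}, and Rosengren and Schlosser \cite{RS} proved the Macdonald identities by both expanding and evaluating them. What we add is that the sum over $f$ makes the expansion symmetric, so that Theorem \ref{thm:main} needs no evaluation at all.

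Section \ref{sec:pre} fixes the conventions on theta functions and recalls the abacus. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:app}, on which that proof does not depend, proves Corollary \ref{cor:product} and Proposition \ref{prop:quasi}. For completeness it ends with a short derivation of Yang's limit formula \cite[Theorem 1.1]{Yang}.

\section{Preliminaries}\label{sec:pre}

In this section, we collect the facts about theta functions and $t$-cores that we need.

\subsection{The theta functions}\label{sec:theta}

Each variable, as well as $\xi$, carries a fixed logarithm, with $\log Q=2\pi i\tau$ and $\log s_j=z_j$. Logarithms add under multiplication, and they define all half-integral powers. Let
\[
\vartheta(u)=(u^{1/2}-u^{-1/2})\prod_{b\geq1}\frac{(1-uQ^b)(1-u^{-1}Q^b)}{(1-Q^b)^2},
\qquad
\Theta_3(u)=\sum_{N\in\bZ}u^NQ^{N^2/2}.
\]
Then $\vartheta(u^{-1})=-\vartheta(u)$. The function $u^{1/2}\vartheta(u)$ is holomorphic on $\bC^*$, and its zeros are simple and form the set $Q^\bZ$. Shifting the indices $b$ and $N$ gives
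\begin{equation}\label{eqn:shift}
\vartheta(Qu)=-Q^{-1/2}u^{-1}\vartheta(u),\qquad
\Theta_3(Q^{-1}u)=Q^{-1/2}u\,\Theta_3(u).
\end{equation}
For $r\in\bZ$ not divisible by $t$, put
\[
R_r(u)=\frac{\vartheta(u\xi^r)}{\vartheta(\xi^r)}.
\]
This depends only on $r$ modulo $t$, because replacing $r$ by $r+t$ multiplies the numerator and the denominator by the same sign.

\subsection{The $t$-core partitions}\label{sec:abacus}

A Maya diagram is a subset of $\bZ+\half$ that is bounded above and contains all sufficiently negative elements. Every Maya diagram is uniquely a translate $S(\nu)+N$, where $N\in\bZ$, $\nu$ is a partition and $S(\nu)=\{\nu_i-i+\half: i\geq1\}$. If $\nu'$ is the conjugate partition, the complement of $S(\nu)$ is $\{j-\nu'_j-\half:j\geq1\}$ (see \cite[I.(1.7)]{Mac}). So the hook lengths of $\nu$ are the positive differences $p-p'$ with $p\in S(\nu)$ and $p'\notin S(\nu)$. In particular,
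\begin{equation}\label{eqn:core}
\nu\in\core\iff S(\nu)-t\subset S(\nu)\iff\text{no hook length of $\nu$ equals $t$}.
\end{equation}

Put $\rho_a=a-\frac{t+1}2$ for $a\in[t]$. These numbers have sum zero, and they represent the classes of $\Lambda=\bZ+\frac{t-1}2$ modulo $t$.

\begin{lem}[\cite{GKS,JK}]\label{lem:abacus}
There is a bijection $m\leftrightarrow(N,\nu)$ between $\bZ^t$ and $\bZ\times\core$ such that
\begin{gather}
\sum_{a=1}^ts^{\rho_a+tm_a}=(s^{t/2}-s^{-t/2})\,s^N\,T_\nu(s),\label{eqn:T}\\
\sum_{a=1}^tm_a=N,\qquad
\sum_{a=1}^t\Big(\rho_am_a+\frac{tm_a^2}2\Big)=\frac{N^2}2+|\nu|.\label{eqn:size}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eqn:core}, the pairs $(N,\nu)$ correspond to the Maya diagrams that are closed under subtracting $t$. Such a diagram is determined by its largest element in each class modulo $t$, and these elements can be chosen freely. Write them as $\rho_a+tm_a-\frac t2$. Summing $s^p$ over the diagram gives $t$ geometric series of ratio $s^{-t}$, and this is \eqref{eqn:T}. Note that $m=0$ corresponds to $(0,\emptyset)$.

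For $s=e^z$ we have $T_\nu(s)-T_\emptyset(s)=\sum_is^{\frac12-i}(s^{\nu_i}-1)=|\nu|z+O(z^2)$. So \eqref{eqn:T} reads
\[
\sum_ae^{(\rho_a+tm_a)z}=e^{Nz}\Big(\sum_ae^{\rho_az}+t|\nu|z^2+O(z^3)\Big).
\]
Comparing the coefficients of $z$ and $z^2$ gives \eqref{eqn:size}.
\end{proof}

\section{Closed formula for the $n$-point function}\label{sec:proof}

In this section, we prove Theorem \ref{thm:main}. We write $w=-Q_2$ and assume that $\Theta_3(w)\neq0$.

\subsection{A theta function and its determinant}

Define
\begin{equation}\label{eqn:def L}
L(u)=\frac{\Theta_3(w/u)}{\Theta_3(w)}\prod_{r=1}^{t-1}R_r(u),
\qquad
D(y_1,\dots,y_t)=\det\big(L(y_a\xi^{b-a})\big)_{a,b=1}^t.
\end{equation}
We have $L(1)=1$, and $L(\xi^d)=0$ when $t\nmid d$, because the factor with $r\equiv-d$ vanishes. Hence
\begin{equation}\label{eqn:unit}
\text{if $y_a=1$, then row $a$ of the matrix in \eqref{eqn:def L} is the $a$-th unit vector.}
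\end{equation}
By \eqref{eqn:shift} and $\prod_{r=1}^{t-1}(-\xi^{-r})=1$,
\begin{equation}\label{eqn:L shift}
L(Qu)=wQ^{-t/2}u^{-t}L(u).
\end{equation}
Since $u^{(t-1)/2}L(u)$ is holomorphic on $\bC^*$, there is an absolutely convergent expansion $L(u)=\sum_{x\in\Lambda}c_xu^x$. Equation \eqref{eqn:L shift} says that $c_{x+t}=w^{-1}Q^{x+t/2}c_x$, and so
\begin{equation}\label{eqn:gauss}
c_{x+tm}=w^{-m}Q^{xm+tm^2/2}\,c_x\qquad(x\in\Lambda,\ m\in\bZ).
\end{equation}

\begin{prop}\label{prop:key}
We have
\begin{equation}\label{eqn:key}
\sum_{f\colon[n]\to[t]}D(y^f)=\frac{\Theta_3(w/s_{[n]})}{\Theta_3(w)}\,\Delta\,F_t(Q;s_1,\dots,s_n).
\end{equation}
\end{prop}

\begin{proof}
We allow $n=0$. Expanding each row of $D$ gives
\[
D(y)=\sum_{x\in\Lambda^t}V(x)\prod_{a=1}^tc_{x_a}y_a^{x_a},
\qquad
V(x)=\det\big(\xi^{(b-a)x_a}\big)_{a,b=1}^t.
\]
Since $\prod_a(y_a^f)^{x_a}=\prod_js_j^{x_{f(j)}}$, summing over $f$ yields
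\begin{equation}\label{eqn:expand}
\sum_fD(y^f)=\sum_{x\in\Lambda^t}V(x)\cdot\bigg(\prod_{a=1}^tc_{x_a}\prod_{j=1}^n\sum_{a=1}^ts_j^{x_a}\bigg).
\end{equation}

The number $V(x)$ depends only on the classes of the $x_a$ modulo $t$. It vanishes if two of these classes agree, since two rows are then proportional. Each remaining $x$ is obtained from a unique vector $(\rho_a+tm_a)_{a\in[t]}$, with $m\in\bZ^t$, by a unique permutation $\sigma$ of the entries. Then $V(x)$ depends only on $\sigma$. The bracket in \eqref{eqn:expand} is symmetric in $x$, so it depends only on $m$. Thus the sum over $\sigma$ factors out, and \eqref{eqn:gauss} gives
\[
\sum_fD(y^f)=K\sum_{m\in\bZ^t}w^{-\sum_am_a}\,Q^{\sum_a(\rho_am_a+tm_a^2/2)}\prod_{j=1}^n\sum_{a=1}^ts_j^{\rho_a+tm_a},
\]
where $K$ depends neither on $n$ nor on the $s_j$. This Gaussian series converges absolutely. By Lemma \ref{lem:abacus}, we obtain
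\begin{equation}\label{eqn:K}
\sum_fD(y^f)=K\,\Delta\sum_{N\in\bZ}(s_{[n]}/w)^NQ^{N^2/2}\sum_{\nu\in\core}Q^{|\nu|}\prod_{j=1}^nT_\nu(s_j).
\end{equation}
The sum over $N$ is $\Theta_3(w/s_{[n]})$. For $n=0$, the left hand side is $D(1,\dots,1)$, which equals $1$ by \eqref{eqn:unit}. Hence $1=K\,\Theta_3(w)\sum_{\nu\in\core}Q^{|\nu|}$. Dividing \eqref{eqn:K} by this equality proves \eqref{eqn:key}.
\end{proof}

\subsection{The closed formula}

It remains to see that \eqref{eqn:main} is \eqref{eqn:key} written out.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In \eqref{eqn:def L}, we may let $r$ run over the integers $a-l_j$ with $a\in[t]\setminus\{l_j\}$. This gives
\[
L(s_{\pi_i}\xi^{l_j-l_i})
=\frac1{\Theta_3(w)}\cdot
\frac{\prod_{a=1}^t\vartheta(s_{\pi_i}\xi^{a-l_i})}{\prod_{a\in[t]\setminus\{l_j\}}\vartheta(\xi^{a-l_j})}
\cdot\frac{\Theta_3(ws_{\pi_i}^{-1}\xi^{l_i-l_j})}{\vartheta(s_{\pi_i}\xi^{l_j-l_i})}.
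\]
The numerator of the middle factor depends only on the row $i$, and its denominator only on the column $j$. So the right hand side of \eqref{eqn:main} equals
\[
\frac{\Theta_3(w)}{\Delta\,\Theta_3(w/s_{[n]})}
\sum_{k=1}^n\ \sum_{\{\pi_1,\dots,\pi_k\}\vdash[n]}\ \sum_{l_1,\dots,l_k=1}^t
\det\big(L(s_{\pi_i}\xi^{l_j-l_i})\big)_{i,j=1}^k.
\]
If two labels $l_i$ coincide, the determinant has two equal columns and vanishes. A set partition with distinct labels is the same thing as a map $f\colon[n]\to[t]$, through $f^{-1}(l_i)=\pi_i$. The determinant is then the principal minor of $D(y^f)$ on the indices $l_1,\dots,l_k$. By \eqref{eqn:unit}, this minor equals $D(y^f)$. The triple sum is therefore $\sum_fD(y^f)$, and Proposition \ref{prop:key} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The formula without determinants}

In this subsection, we evaluate $D$. The evaluation is a form of Frobenius' determinant \cite{Fro}. We prove it by identifying factors, as in \cite[Proposition 3.4]{RS}.

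\begin{proof}[Proof of Corollary \ref{cor:product}]
Put $Y=y_1\cdots y_t$ and $P(y)=\prod_{a<b}R_{b-a}(y_a/y_b)$. We claim that
\begin{equation}\label{eqn:frob}
D(y)=\frac{\Theta_3(w/Y)}{\Theta_3(w)}\,P(y).
\end{equation}
For $y=y^f$ we have $Y=s_{[n]}$. So the claim and Proposition \ref{prop:key}, with a generic $w$, give \eqref{eqn:product}.

The function $P$ has simple zeros along the hypersurfaces $y_a\xi^{-a}\in Q^\bZ y_b\xi^{-b}$ with $a<b$, and no other zeros. On such a hypersurface, rows $a$ and $b$ of $D$ are proportional by \eqref{eqn:L shift}. Adding $2\pi i$ to $\log y_a$ multiplies both $D$ and $P$ by $(-1)^{t-1}$. Thus $g=D/P$ is holomorphic on $(\bC^*)^t$, say $g=\sum_{m\in\bZ^t}g_my^m$.

By \eqref{eqn:L shift} and \eqref{eqn:shift}, replacing $y_a$ by $Qy_a$ multiplies $D$ by $wQ^{-t/2}y_a^{-t}$ and multiplies $P$ by $Q^{-(t-1)/2}y_a^{-t}Y$. Therefore
\[
Q^{m_a}g_m=wQ^{-1/2}g_{m+(1,\dots,1)}\qquad\text{for every }a\in[t].
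\]
This forces $g_m=0$ unless $m=(N,\dots,N)$, and in that case $g_m=w^{-N}Q^{N^2/2}g_0$. So $g=g_0\Theta_3(w/Y)$. Since $g(1,\dots,1)=1$, the claim follows.
\end{proof}

Equation \eqref{eqn:frob} shows that each term of \eqref{eqn:main} is separately independent of $Q_2$. Yang \cite[Section 5.2]{Yang} suggested that Frobenius' formula should explain this independence for $n=2$.

\begin{ex}
Put $R=R_1\cdots R_{t-1}$. Since $R_{-r}(u^{-1})=R_r(u)$, Corollary \ref{cor:product} gives $F_t(Q;s)=tR(s)/\Delta$ and
\[
F_t(Q;s_1,s_2)=\frac t\Delta\bigg(R(s_1s_2)+R(s_1)R(s_2)\sum_{r=1}^{t-1}\frac{R_r(s_1/s_2)}{R_r(s_1)R_r(1/s_2)}\bigg).
\]
These agree with the formulas in \cite[Section 5.2]{Yang}.
\end{ex}

\subsection{The quasimodularity}

As in \cite{Eng,EO,Yang}, we expand ratios of theta functions in Eisenstein series. Take $\xi=e^{2\pi i/t}$ and let $G_2=-\frac1{24}+\sum_{a,b\geq1}aQ^{ab}$. A quasimodular form of weight $k$ for a congruence subgroup $\Gamma$ is a finite sum $\sum_{p\ge0}h_pG_2^p$, where $h_p$ is a holomorphic modular form of weight $k-2p$ for $\Gamma$ (see \cite{KZ}).

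For $t\nmid r$, define $E_l^r$ by
\begin{equation}\label{eqn:eis}
\log R_r(e^z)=-G_2z^2+\sum_{l\geq1}E_l^r\frac{z^l}{l!}.
\end{equation}
The function $e^{G_2z^2}\vartheta(e^z)$ is the Weierstrass sigma function of the lattice $2\pi i(\bZ+\tau\bZ)$. So, with $\zeta$ and $\wp$ the Weierstrass functions of this lattice and $\omega=2\pi ir/t$,
\[
E_1^r=\zeta(\omega)-2G_2\omega,\qquad E_l^r=-\wp^{(l-2)}(\omega)\quad(l\geq2).
\]
These are the classical Eisenstein series attached to the $t$-torsion point $\omega$. We use the following standard facts about them (see \cite[Sections 4.2, 4.6 and 4.8]{DS}). Each $E_l^r$ is a holomorphic modular form of weight $l$ for $\Gamma_1(t)$. Moreover, $E_l^r|_l\gamma=E_l^{dr}$ for every $\gamma\in\Gamma_0(t)$ with lower right entry $d$.

\begin{proof}[Proof of Proposition \ref{prop:quasi}]
Identify $[t]$ with $\bZ/t\bZ$ and put $v_a^f=\sum_{j\in f^{-1}(a)}z_j$. By \eqref{eqn:product}, \eqref{eqn:eis} and $R_{-r}(u^{-1})=R_r(u)$,
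\[
\Delta F_t=\sum_f\exp\bigg(\frac12\sum_{a\neq b}\Big(-G_2(v_a^f-v_b^f)^2+\sum_{l\geq1}E_l^{b-a}\frac{(v_a^f-v_b^f)^l}{l!}\Big)\bigg).
\]
The coefficient of $z_1^{k_1}\cdots z_n^{k_n}$ thus has the form $\sum_ph_pG_2^p$, where $h_p$ is a polynomial in the $E_l^r$ that is homogeneous of weight $\sum_jk_j-2p$.

An element of $\Gamma_0(t)$ acts on the $h_p$ by $E_l^r\mapsto E_l^{dr}$, where $d$ is a unit modulo $t$. In the formula above, this substitution turns the term of $f$ into the term of $d\cdot f$, so it preserves the sum. Hence each $h_p$ is modular for $\Gamma_0(t)$, which is the first statement. The second follows because $1/\Delta$ lies in $(z_1\cdots z_n)^{-1}\mathbb Q[[z_1,\dots,z_n]]$.
\end{proof}

\subsection{The $q$-deformed $n$-point function}

We have not used Yang's limit formula, but it also follows quickly from subsection \ref{sec:abacus}. The argument below is essentially his, with the product identity that he quotes replaced by a count on the Maya diagram.

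Write $\mathsf s_\mu$ for the Schur function and $\mathbf q^\nu=(q^{\nu_i-i+1/2})_{i\geq1}$, where $|q|>1$. The vertex with one empty leg is $C_{\emptyset,\mu,\nu}=q^{\kappa(\nu)/2}\,\mathsf s_{\nu'}(\mathbf q^\emptyset)\,\mathsf s_\mu(\mathbf q^{\nu'})$, where $\kappa(\nu)=2\sum_{(i,j)\in\nu}(j-i)=-\kappa(\nu')$. Yang's $q$-deformed $n$-point function is
\[
Z=\frac{\sum_\nu W_\nu Q^{|\nu|}\prod_jT_\nu(s_j)}{\sum_\nu W_\nu Q^{|\nu|}},
\qquad
W_\nu=(-1)^{|\nu|}\sum_\mu(-Q_1)^{|\mu|}C_{\emptyset,\mu',\nu}\,C_{\emptyset,\mu,\nu'},
\]
where the sums run over all partitions.

\begin{prop}[{\cite[Theorem 1.1]{Yang}}]
Each coefficient of $Z$, as a power series in $Q$, is rational in $q$ and $Q_1$. If $Q_1=q^t$ and $q\to\xi$, it tends to the corresponding coefficient of $F_t$.
\end{prop}

\begin{proof}
Let $h$ run over the hook lengths of $\nu$. We use the dual Cauchy identity $\sum_\mu\mathsf s_\mu(x)\mathsf s_{\mu'}(y)=\prod_{i,j}(1+x_iy_j)$ and the specialization $\mathsf s_\nu(\mathbf q^\emptyset)\mathsf s_{\nu'}(\mathbf q^\emptyset)=\prod_hq^h/(1-q^h)^2$ (see \cite[I.(4.3$'$), I.1 Example 2 and I.3 Example 2]{Mac}). They give
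\[
W_\nu=\prod_h\frac{-q^h}{(1-q^h)^2}\prod_{p\in S(\nu),\ p'\notin S(\nu)}(1-Q_1q^{p-p'}).
\]
Fix $d\geq1$. Going up through a residue class modulo $d$, one leaves $S(\nu)$ exactly once more than one enters it. So if $\nu$ has $h_d$ hooks of length $d$, then $h_d$ of the pairs have $p-p'=d$ and $h_d+d$ of them have $p-p'=-d$. It follows that
\[
\frac{W_\nu}{W_\emptyset}=\prod_h\frac{(1-Q_1q^h)(Q_1-q^h)}{(1-q^h)^2}.
\]
Now let $Q_1=q^t$. If $\nu$ is not a $t$-core, this product vanishes identically by \eqref{eqn:core}. If $\nu$ is a $t$-core, each factor tends to $1$ as $q\to\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} S. Bloch and A. Okounkov, \emph{The character of the infinite wedge representation}, Adv. Math. 149 (2000), 1--60.

\bibitem{DS} F. Diamond and J. Shurman, \emph{A First Course in Modular Forms}, Graduate Texts in Mathematics 228, Springer, 2005.

\bibitem{Eng} P. Engel, \emph{Hurwitz theory of elliptic orbifolds, I}, Geom. Topol. 25 (2021), 229--274.

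\bibitem{EO} A. Eskin and A. Okounkov, \emph{Pillowcases and quasimodular forms}, in: Algebraic Geometry and Number Theory, Progr. Math. 253, Birkh\"auser, 2006, 1--25.

\bibitem{Fro} G. Frobenius, \emph{\"Uber die elliptischen Functionen zweiter Art}, J. Reine Angew. Math. 93 (1882), 53--68.

\bibitem{GKS} F. Garvan, D. Kim and D. Stanton, \emph{Cranks and $t$-cores}, Invent. Math. 101 (1990), 1--17.

\bibitem{Han} G.-N. Han, \emph{The Nekrasov--Okounkov hook length formula: refinement, elementary proof, extension and applications}, Ann. Inst. Fourier 60 (2010), 1--29.

\bibitem{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{KZ} M. Kaneko and D. Zagier, \emph{A generalized Jacobi theta function and quasimodular forms}, in: The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995, 165--172.

\bibitem{Mac72} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. 15 (1972), 91--143.

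\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{RS} H. Rosengren and M. Schlosser, \emph{Elliptic determinant evaluations and the Macdonald identities for affine root systems}, Compos. Math. 142 (2006), 937--961.

\bibitem{Yang} C. Yang, \emph{The $n$-point function of $t$-core partitions and topological vertex}, arXiv:2604.14542 (2026).

\bibitem{Zag} D. Zagier, \emph{Partitions, quasimodular forms, and the Bloch--Okounkov theorem}, Ramanujan J. 41 (2016), 345--368.

\end{thebibliography}

\end{document}
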